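\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Ch}{ch}
\DeclareMathOperator{\SYT}{SYT}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\mash}{mash}
\DeclareMathOperator{\Mash}{Mash}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\ind}{\!\uparrow}
\newcommand{\ul}{{\underline{\lambda}}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
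\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\vn}{\varnothing}

\title[A tableau statistic for Thrall's problem]{A tableau statistic for branching rules related to Thrall's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahlbach and Swanson found the monomial expansion of the graded Frobenius series that records the branching rules for $C_a\wr S_b\hookrightarrow S_{ab}$, and asked for a tableau statistic giving its Schur expansion. For all $a$ and $b$ we construct a polynomial-time statistic which gives the exact coefficient of $s_\nu$ whenever $\nu$ has at most $c\,ab^{1-1/a}$ rows and columns, where $c>0$ is an absolute constant. This yields a positive rule for Thrall's problem in the same range. For odd $a\ge3$, we show that a positive rule with $c=1$ would already give one for all $\nu$.
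\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The Poincar\'e--Birkhoff--Witt theorem splits the tensor algebra of a complex vector space $V$ into the \textit{higher Lie modules}
\[ \cL_\mu=\bigotimes_{a\ge1}\operatorname{Sym}^{b_a}(\cL_a),\qquad \mu=1^{b_1}2^{b_2}\cdots, \]
where $\cL_a$ is the degree $a$ part of the free Lie algebra on $V$. \textit{Thrall's problem} \cite{Thr} asks for a combinatorial description of the multiplicity of the irreducible $\mathrm{GL}(V)$-module $V^\nu$ in $\cL_\mu$. For $\mu=(n)$, work of Klyachko \cite{Kly} and Kra\'skiewicz--Weyman \cite{KW} shows that it counts the standard tableaux of shape $\nu$ whose major index is $1$ modulo $n$. The general problem reduces to $\mu=(a^b)$, where Schocker \cite{Sch} found a formula with signs and denominators.

The Schur--Weyl dual of $\cL_{(a^b)}$ is induced from a linear character of $C_a\wr S_b$. Ahlbach and Swanson \cite{AS} extended Schocker's formula to every linear character of this group and proposed treating all of its irreducibles together. These irreducibles $S^\ul$ are indexed by the set $\PP_a^b$ of tuples $\ul=(\lambda^{(1)},\dots,\lambda^{(a)})$ of partitions of total size $b$. Let $\chi^1,\dots,\chi^a$ be the powers of a faithful linear character of $C_a$, and put $L_{a,r}=\Ch\chi^r\ind_{C_a}^{S_a}$.

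\begin{Theorem}[{\cite[\S6]{AS}}]\label{thm:AS}
We have $\Ch S^\ul\ind_{C_a\wr S_b}^{S_{ab}}=\prod_{r=1}^a s_{\lambda^{(r)}}[L_{a,r}]$. Moreover, there is an explicit $\PP_a^b$-valued statistic $\maj_a^b$ on words $w$ of length $ab$ such that
\begin{equation}\label{eq:frob}
 \sum_{\ul\in\PP_a^b}\dim S^\ul\cdot\Ch\bigl(S^\ul\ind_{C_a\wr S_b}^{S_{ab}}\bigr)\,q^\ul
 =\sum_w\mathbf{x}^{\cont(w)}q^{\maj_a^b(w)},
\end{equation}
the $q^\ul$ being independent indeterminates.
\end{Theorem}

This is a monomial expansion. It does not give the Schur expansion, because $\maj_a^b(w)$ is not determined by the RSK recording tableau $Q(w)$. Ahlbach and Swanson asked for an equidistributed statistic which is so determined. By RSK, their question may be put as follows.

\begin{Problem}[{\cite[\S6]{AS}}]\label{prob:mash}
Find a $\PP_a^b$-valued statistic $\mash_a^b$ on standard tableaux of size $ab$ such that the coefficient of $s_\nu$ in \eqref{eq:frob} is $\sum_{Q\in\SYT(\nu)}q^{\mash_a^b(Q)}$.
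\end{Problem}

The major index and the shape solve the cases $b=1$ and $a=1$. In general some statistic exists by a dimension count, so the point is to find one that can be evaluated without first computing the multiplicities. We use the customary criterion \cite{Pak}: the statistic should be computable in time polynomial in the size of the tableau. The numbers it counts then lie in $\SP$.

There has been recent progress on several sides of this problem. Huh--Jung--Kim--Yoo \cite{HJKY} solved Thrall's problem when every part of $\mu$ larger than $2$ occurs at most twice. Adin--Roichman--Tsilevich \cite{ART} found the asymptotics of the multiplicities in $\cL_{(a^b)}$ when $b=o(a)$ and $\nu$ has $O(\sqrt{ab})$ rows and columns. Christandl--Harrow--Panova--Posta--Walter \cite{CHPPW} placed plethysm coefficients in the quantum counting class $\#\mathsf{BQP}$, and the preprint \cite{Kron} gives a combinatorial interpretation of almost all Kronecker coefficients.

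Our main result is an exact rule with no restriction on $a$ or $b$. Define the \textit{span} of a partition by $\spn(\nu)=\max(\nu_1,\nu_1')$. A \textit{standard multitableau} of shape $\ul\in\PP_a^b$ is a filling of the $a$ diagrams by $1,\dots,b$ which increases along rows and columns. There are $\dim S^\ul$ of them.

\begin{Theorem}\label{thm:main}
There are an absolute constant $c>0$ and a polynomial-time algorithm which, given $a$, $b$ and a standard tableau $Q$ of size $ab$, returns a standard multitableau $\Mash_a^b(Q)$ with shape in $\PP_a^b$, such that the following holds. If $\nu\vdash ab$ and $\ul\in\PP_a^b$ satisfy
\begin{equation}\label{eq:range}
 \spn(\nu)\cdot\max_r\spn(\lambda^{(r)})^{1/a}\le c\,ab,
\end{equation}
then for every standard multitableau $T$ of shape $\ul$,
\[ \bigl\langle\Ch S^\ul\ind_{C_a\wr S_b}^{S_{ab}},\,s_\nu\bigr\rangle
   =\#\{Q\in\SYT(\nu):\Mash_a^b(Q)=T\}. \]
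\end{Theorem}

\begin{Corollary}\label{cor:mash}
Let $\mash_a^b(Q)$ be the shape of $\Mash_a^b(Q)$. Then $\mash_a^b$ solves Problem~\ref{prob:mash} for every $\nu\vdash ab$ with $\spn(\nu)\le c\,ab^{1-1/a}$.
\end{Corollary}

For $a\ge3$ and $n=ab$, this includes all $\nu$ with at most $cn^{2/3}$ rows and columns. The RSK shape of a typical permutation has only about $2\sqrt n$ of each. The construction works for every centralizer in $S_n$, and so applies to all higher Lie modules.

\begin{Corollary}\label{cor:thrall}
Let $\mu=1^{b_1}2^{b_2}\cdots$ and $\nu$ be partitions of $n$ with $\spn(\nu)\max_a b_a^{1/a}\le cn$. The multiplicity of $V^\nu$ in $\cL_\mu$ is the size of a subset of $\SYT(\nu)$ whose members can be recognized in polynomial time.
\end{Corollary}

We do not solve Problem~\ref{prob:mash} or Thrall's problem for all $\nu$. However, \eqref{eq:range} is within a constant factor of a range that already contains the unrestricted problem.

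\begin{Theorem}\label{thm:sharp}
Fix $a\ge2$. If the branching multiplicities for $C_a\wr S_b\hookrightarrow S_{ab}$ agree with a $\SP$ function on the pairs satisfying \eqref{eq:range} with $c=1$, then they are in $\SP$ for all pairs. For odd $a$, the same implication holds for the multiplicities in $\cL_{(a^b)}$ alone.
\end{Theorem}

The proof of Theorem~\ref{thm:main} has three steps. We first show that a Schur function, as a polynomial in the power sums, has no zeros in a polydisc determined by its span. We use this to write each multiplicity as a Gaussian integral with a nearly constant integrand. Finally, we turn these integrals into sums of positive integers, compatibly with adding a cell to $\ul$. The resulting statistic is algorithmic, and it has none of the simplicity of the major index. We make no attempt to optimize $c$, which comes out very small.

Several ideas are borrowed. The use of zero-free regions in counting algorithms follows Barvinok \cite{Bar}, and the description of specialized Schur functions as Wronskians is that of Bonneux--Hamaker--Stembridge--Stevens \cite{BHSS}. The span plays a similar role in the character bounds of F\'eray--\'Sniady \cite{FS} and Teyssier \cite{Tey}, although we do not use those bounds. For the principle that a dominant term can absorb signed errors in a $\SP$ formula, compare \cite{Kron}, which is the closest work in spirit. Theorem~\ref{thm:sharp} rests on a rectangular symmetry of the kind studied by Briand--Orellana--Rosas \cite{BOR}.

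Section~\ref{sec:background} collects background. The three steps of the proof occupy Sections~\ref{sec:zeros}, \ref{sec:gauss} and \ref{sec:mash}. In Section~\ref{sec:thrall} we deduce the corollaries and prove Theorem~\ref{thm:sharp}.

\section{Background}\label{sec:background}

We refer to \cite[Chapter I]{Mac} for symmetric functions. We write $\langle\ ,\ \rangle$ for the Hall inner product and $f^\nu=\#\SYT(\nu)$.

\subsection{Centralizers and Their Branching Trees}\label{ssec:tree}
Let $\mu=1^{b_1}2^{b_2}\cdots\vdash n$. The centralizer of a permutation of cycle type $\mu$ is $\prod_aC_a\wr S_{b_a}$. Its irreducibles are indexed by families of partitions $(\lambda^{(a,r)})_{1\le r\le a}$ with $\sum_r|\lambda^{(a,r)}|=b_a$. By Theorem~\ref{thm:AS}, inducing such an irreducible to $S_n$ gives the characteristic $\prod_{a,r}s_{\lambda^{(a,r)}}[L_{a,r}]$. Here
\begin{equation}\label{eq:L}
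 L_{a,r}=\frac1a\sum_{g\in C_a}\chi^r(g)\,p_{|g|}^{a/|g|},\qquad \sum_{r=1}^aL_{a,r}=p_1^a,
\end{equation}
where $|g|$ is the order of $g$.

\begin{Definition}
A \textit{partial $\mu$-tableau} $T$ of length $i$ is obtained from the family of empty partitions in $i$ recorded steps, where step $j$ adds a cell to $\lambda^{(\mu_j,r)}$ for some $r$. Its \textit{shape} is the final family $(\lambda^{(a,r)})$. Set
\[ F_T=p_1^{\,n-\mu_1-\dots-\mu_i}\prod_{a,r}s_{\lambda^{(a,r)}}[L_{a,r}],\qquad
   \theta(T)=\max\Bigl(1,\ \max_{a,r}\spn(\lambda^{(a,r)})^{1/a}\Bigr). \]
Partial $\mu$-tableaux are the nodes of a tree with root $\vn$, in which the children of $T$ are its extensions by one step. We call the leaves \textit{$\mu$-tableaux}.
\end{Definition}

For $\mu=(a^b)$ the leaves are the standard multitableaux. A child $T'$ of $T$ satisfies $\theta(T)\le\theta(T')\le2\theta(T)$. The Pieri rule and \eqref{eq:L} give $F_\vn=p_1^n$ and, unless $T$ is a leaf,
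\begin{equation}\label{eq:pieri}
 F_T=\sum_{T'\text{ a child of }T}F_{T'}.
\end{equation}

\begin{Example}
For $\mu=(2,2)$ we have $L_{2,1}=e_2$ and $L_{2,2}=h_2$. The root splits as $p_1^4=e_2p_1^2+h_2p_1^2$, and its first child splits as $e_2p_1^2=h_2[e_2]+e_2[e_2]+e_2h_2$.
\end{Example}

\subsection{Power Sums as Variables}
For a homogeneous symmetric function $F$, let $F(z_1,z_2,\dots)$ denote its value when each $p_k$ is set equal to $z_k$. For $u=(u_2,u_3,\dots)$ and $\delta>0$, put
\[ \widehat F(u)=\frac{F(1,u_2,u_3,\dots)}{F(1,0,0,\dots)},\qquad
   \bD(\delta)=\{u:|u_k|\le\delta^{k-1}\text{ for all }k\ge2\}. \]
By the hook length formula,
\begin{equation}\label{eq:hook}
 s_\lambda(1,0,0,\dots)=f^\lambda/|\lambda|!\ \ge\ (2\spn(\lambda))^{-|\lambda|}.
\end{equation}

\subsection{Two Classical Tools}\label{ssec:classical}
The first is Szeg\H{o}'s composition theorem \cite[\S16]{Mar}. Suppose that $\sum_s\binom ns a_st^s$ and $\sum_s\binom ns b_st^s$ have degree $n$ and have all their zeros in $|t|\le r_1$ and $|t|\le r_2$ respectively. Then all zeros of $\sum_s\binom ns a_sb_st^s$ lie in $|t|\le r_1r_2$.

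The second is Gauss quadrature \cite[\S3.4]{Sze}. For each $D\ge1$ there is a probability measure on the $D$ zeros of the Laguerre polynomial of degree $D$, all of which lie in $(0,4D)$, whose $j$th moment is $j!$ for $j<2D$. Its $j$th moment is at most $j!$ for every $j$, since on $[0,\infty)$ the function $t^j$ dominates its Hermite interpolant at the doubled nodes. Draw $t$ from this measure and multiply $\sqrt t$ by a uniformly random $D$th root of unity. The resulting law $\gamma^{D}$ on $\bC$ has $D^2$ atoms and satisfies
\begin{equation}\label{eq:moments}
 \int\zeta^i\bar\zeta^j\,d\gamma^D=\delta_{ij}\,j!\quad(i,j<D),\qquad
 \int|\zeta|^{2j}\,d\gamma^D\le j!\quad(j\ge0).
\end{equation}
The standard complex Gaussian has the moments $\delta_{ij}\,j!$ for all $i,j$.

\subsection{Computation}\label{ssec:comp}
Partitions are given by their diagrams, and polynomial time means polynomial in $n$. We call a family of numbers \textit{efficient} if one algorithm approximates each of them within $2^{-t}$ in time polynomial in $n$ and $t$. For polynomially bounded $D$, the atoms and weights of $\gamma^D$ are efficient. So are the values of $s_\nu$ and $F_T$ at efficient arguments, by Newton's identities, the Jacobi--Trudi formula, and the division-free evaluation of determinants \cite{Ber}. The same method applies when the arguments lie in a truncated polynomial ring in a bounded number of variables, or in its tensor product with a cyclotomic ring of polynomial degree. In particular we may extract coefficients in such variables and take first derivatives.

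\section{Zeros of Schur Functions}\label{sec:zeros}

We begin with a zero-free polydisc for $\widehat s_\lambda$. The case of one row is elementary, and we pass to several rows by factoring a Wronskian one row at a time.

\begin{Theorem}\label{thm:zeros}
There is an absolute constant $c_0\in(0,1)$ with the following property. If $\lambda$ is obtained from $\kappa$ by adding a cell and $u\in\bD(c_0/\spn(\lambda))$, then $\widehat s_\kappa(u)$ and $\widehat s_\lambda(u)$ are nonzero and
\[ \tfrac12\le|\widehat s_\lambda(u)/\widehat s_\kappa(u)|\le2. \]
\end{Theorem}

\begin{proof}
Put $\ell=\spn(\lambda)$ and $N=2\ell$. Fix $z\in\bD(1/(8N))$ and write $h_m(t)=h_m(t,z_2,z_3,\dots)$.

\textit{One row.} We have $mh_m=th_{m-1}+\sum_{k\ge2}z_kh_{m-k}$. Let $|t|\ge1$ and $m\le N$. If $|h_{j-1}|\le2N|h_j|$ for $1\le j<m$, then the sum over $k$ has modulus at most $|h_{m-1}|/3$, and so $|h_{m-1}|\le2N|h_m|$. By induction, all zeros of $h_0,\dots,h_N$ lie in the unit disc. With $x=1/t$ we may therefore write
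\[ m!\,h_m(t)=t^m\exp\sum_{j\ge1}U_j(m)x^j,\qquad |U_j(m)|\le N\quad(0\le m\le N). \]
The coefficient of $x^j$ in $m!\,h_m(t)/t^m$ is $h_j(0)\,m(m-1)\cdots(m-j+1)$. Hence $U_j$ agrees on $\{0,\dots,N\}$ with a polynomial in $m$ of degree at most $d=\min(j,N)$. From now on $U_j$ denotes this polynomial.

Give $\bC[m]$ the submultiplicative norm $\|\sum_iP_im^i\|=\sum_i|P_i|(2N)^i$. Lagrange interpolation at $0,g,\dots,dg$, where $g=\lfloor N/d\rfloor\ge N/(2d)$, gives
\begin{equation}\label{eq:Ubound}
 \|U_j\|\le N\sum_{i=0}^d\frac{(3N)^d}{g^d\,i!\,(d-i)!}\le N\frac{(12d)^d}{d!}\le N\cdot33^j.
\end{equation}
For $0\le m_0\le N$, let $\nabla_{m_0}P=(P(m)-P(m_0))/(m-m_0)$. Checking on monomials shows that
\begin{equation}\label{eq:divdiff}
 \|\nabla_{m_0}P\|\le\|P\|/N.
\end{equation}

\textit{Factoring the Wronskian.} Let $m_1,\dots,m_\ell\in[0,N]$ be the distinct numbers $\lambda_i+\ell-i$, listed in any order. Since $h_m'=h_{m-1}$, the Jacobi--Trudi formula says that $s_\lambda(t,z_2,\dots)$ is, up to sign, the Wronskian $\operatorname{Wr}(h_{m_1},\dots,h_{m_\ell})$. We repeatedly apply
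\[ \operatorname{Wr}(f_1,\dots,f_\ell)=f_1\operatorname{Wr}(\tilde f_2,\dots,\tilde f_\ell),\qquad
   \tilde f_i=f_i\Bigl(\frac{f_i'}{f_i}-\frac{f_1'}{f_1}\Bigr), \]
in the field of formal Laurent series in $x$. Let $\vartheta=x\,d/dx$, and define elements of $\bC[m][[x]]$ by
\begin{equation}\label{eq:rec}
 U^{(0)}=\sum_jU_jx^j,\qquad U^{(k)}=U^{(k-1)}+\log\bigl(1-\nabla_{m_k}\vartheta U^{(k-1)}\bigr).
\end{equation}
If $f=t^{m-k}\exp U^{(k)}$, then $tf'/f=m-k-\vartheta U^{(k)}$. It follows by induction that after $k$ steps the function indexed by $m_i$, for $i>k$, is a nonzero constant times $t^{m_i-k}\exp U^{(k)}(m_i,x)$. By homogeneity,
\begin{equation}\label{eq:logs}
 \widehat s_\lambda(z_2x^2,z_3x^3,\dots)=\exp\sum_{k=1}^\ell U^{(k-1)}(m_k,x).
\end{equation}

\textit{Convergence.} Put $R_k=4000\,e^{2k/N}$. We claim that the coefficient of $x^j$ in $U^{(k)}$ satisfies
\begin{equation}\label{eq:major}
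 \frac jN\,\|U_j^{(k)}\|\le\frac{R_k^j}{32j^2}.
\end{equation}
For $k=0$ this follows from \eqref{eq:Ubound} and $j^3\le3^j$. Assume it for $k$. By \eqref{eq:divdiff}, the right side of \eqref{eq:major} bounds the norm of the coefficient of $x^j$ in $Y=\nabla_{m_{k+1}}\vartheta U^{(k)}$. Since $\sum_{0<i<j}i^{-2}(j-i)^{-2}\le8j^{-2}$, the same coefficient in $Y^s$ has norm at most $4^{1-s}R_k^j/(32j^2)$. That in $\log(1-Y)$ thus has norm at most $2R_k^j/(32j^2)$. Now \eqref{eq:rec} and $1+2j/N\le e^{2j/N}$ give \eqref{eq:major} for $k+1$.

As $k\le N/2$, the series in \eqref{eq:logs} converge absolutely at $x_0=1/(4000e)$. So the left side is nonzero at $x_0$. The same argument applies to $\kappa$, whose list is that of $\lambda$ with one entry $m$ replaced by $m-1$. Put this entry last in both lists. At $x_0$, the ratio of the two sides \eqref{eq:logs} for $\lambda$ and $\kappa$ is then the exponential of $U^{(\ell-1)}(m,x_0)-U^{(\ell-1)}(m-1,x_0)$. By \eqref{eq:divdiff} and \eqref{eq:major}, this difference has modulus at most $\sum_j1/(32j^3)<\log2$. Finally, as $z$ varies, the points $(z_kx_0^k)_k$ cover $\bD(x_0^2/(8N))$. We may take $c_0=x_0^2/16$.
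\end{proof}

The same property passes to the plethysms $F_T$.

\begin{Lemma}\label{lem:pleth}
Let $T'$ be a child of $T$ and let $u\in\bD(c_0/(8\theta(T)))$. Then $\widehat F_T(u)$ and $\widehat F_{T'}(u)$ are nonzero and $\frac14\le|\widehat F_{T'}(u)/\widehat F_T(u)|\le4$.
\end{Lemma}

\begin{proof}
Write $\theta=\theta(T)$, $\delta=c_0/(8\theta)$ and $u_1=1$. Fix $(a,r)$, and let $z_j$ be the value of $p_j[L_{a,r}]$ at $(1,u_2,\dots)$. Since $|u_{jd}|^{a/d}\le\delta^{a(j-1/d)}$, formula \eqref{eq:L} gives
\[ |az_1-1|\le(a-1)\delta^{a/2}\le\tfrac12,\qquad |z_j|\le\delta^{a(j-1)}. \]
Using $4a^2\le4^a$, we obtain for $j\ge2$
\[ |z_j/z_1^j|\le(4a^2\delta^a)^{j-1}\le\bigl(c_0/(2\theta^a)\bigr)^{j-1}. \]
The $(a,r)$ component $\lambda$ of the shape of $T$ or $T'$ has span at most $2\theta^a$. It contributes the factor $(az_1)^{|\lambda|}\,\widehat s_\lambda(z_2/z_1^2,z_3/z_1^3,\dots)$. Only one component changes from $T$ to $T'$, so Theorem~\ref{thm:zeros} gives the result.
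\end{proof}

\section{Multiplicities as Gaussian Integrals}\label{sec:gauss}

In this section and the next, fix $\mu,\nu\vdash n$ and put $M(T)=\langle F_T,s_\nu\rangle$. Let $c$ be a sufficiently small absolute constant. No other constant, explicit or implied, depends on $c$.

\begin{Definition}
A node $T$ is \textit{narrow} if $\spn(\nu)\theta(T)\le cn$. It is \textit{admissible} if it is narrow or is a child of a narrow node.
\end{Definition}

Ancestors of narrow nodes are narrow. We assume that the root is narrow, as otherwise there will be nothing to prove. Since $\spn(\nu)\ge\sqrt n$, this gives $n\ge c^{-2}$, so we may assume that $n$ is large.

Vectors will be indexed by $k=2,\dots,n$. Set
\[ B=60,\qquad \|x\|=\max_k|x_k|B^{-k},\qquad
   \epsilon_k=\frac{(c_0/\spn(\nu))^{k-1}}{\sqrt n\,B^k}. \]
For symmetric functions $F,G$ homogeneous of degree $n$, define polynomials of degree at most $n$ by
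\begin{align*}
 A_F(x)&=f^\nu\sum_{s=0}^n\frac{(n-s)!}{n!}\,[t^s]\,
   F\Bigl(1,\frac{2x_2t^2}{\epsilon_2},\dots,\frac{nx_nt^n}{\epsilon_n}\Bigr),\\
 S_G(x)&=\frac{n!}{f^\nu}\,G(1,\epsilon_2x_2,\dots,\epsilon_nx_n).
\end{align*}
We abbreviate $A_T=A_{F_T}$ and $S=S_{s_\nu}$, so that $S(0)=1$. Let $\zeta_2,\dots,\zeta_n$ be independent standard complex Gaussians. Then
\begin{equation}\label{eq:hall}
 \langle F,G\rangle=\bE\,A_F(\bar\zeta)S_G(\zeta).
\end{equation}
Indeed, for $F=p_\rho$ and $G=p_{\rho'}$ both sides equal $\delta_{\rho\rho'}\prod_kk^{m_k}m_k!$, where $\rho=1^{m_1}2^{m_2}\cdots$.

\begin{Lemma}\label{lem:AS}
On the polydisc $\|x\|\le\sqrt n$, the polynomial $S$ has no zeros, and neither does $A_T$ for admissible $T$. If $T'$ is a child of a narrow node $T$, then on this polydisc
\begin{equation}\label{eq:ratio}
 \frac14\le\left|\frac{A_{T'}(x)/A_{T'}(0)}{A_T(x)/A_T(0)}\right|\le4.
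\end{equation}
\end{Lemma}

\begin{proof}
The statement about $S$ is Theorem~\ref{thm:zeros}. Let $T$ be narrow, and let $F$ be any complex symmetric function of degree $n$ such that $F(1,u)\ne0$ on $\bD(c_0/(8\theta(T)))$. We claim that $A_F(x)\neq0$ for $\|x\|\le\sqrt n$.

For $|t|\le4/n$ we have
\[ \left|\frac{kx_kt^k}{\epsilon_k}\right|\le k\,4^kB^{2k}\Bigl(\frac{\spn(\nu)}{c_0n}\Bigr)^{k-1}
   \le\Bigl(\frac{32B^4c}{c_0\theta(T)}\Bigr)^{k-1}. \]
So for small $c$ the polynomial $P(t)=\sum_sP_st^s$ appearing in the definition of $A_F(x)$ has no zeros in $|t|\le4/n$. Next, $E(t)=\sum_{s\le n}t^s/s!$ has no zeros in $|t|\le n/4$, because there
\[ |1-e^{-t}E(t)|=\Bigl|\frac1{n!}\int_0^te^{-y}y^n\,dy\Bigr|\le\frac{|t|^ne^{|t|}}{n!}\le(e^{5/4}/4)^n<1. \]
Apply the composition theorem to $t^nP(1/t)$ and $t^nE(1/t)$. It shows that all zeros of $\sum_s\frac{(n-s)!}{n!}P_st^{n-s}$ lie in $|t|<1$. Setting $t=1$ proves the claim.

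By Lemma~\ref{lem:pleth}, the claim applies to $F_T$ and $F_{T'}$. It also applies to
\[ \frac{F_{T'}}{F_{T'}(1,0,\dots)}-\eta\,\frac{F_T}{F_T(1,0,\dots)} \]
whenever $|\eta|<1/4$ or $|\eta|>4$. Since $A_F$ is linear in $F$ and $A_F(0)=f^\nu F(1,0,\dots)$, this gives \eqref{eq:ratio}.
\end{proof}

\begin{Lemma}\label{lem:local}
Let $P$ have degree at most $n$ and no zeros in $\|x\|\le\sqrt n$. For $\|x\|,\|x'\|\le\sqrt n/4$ and every complex vector $\zeta$,
\begin{enumerate}
\item[(a)] $|P(x)|\ge2^{-n}|P(0)|$ and $|\partial_k\log P(x)|\le2\sqrt n\,B^{-k}$;
\item[(b)] $|\partial_k\log P(x)-\partial_k\log P(x')|\le8B^{-k}\|x-x'\|$;
\item[(c)] $\bigl|\frac{P(x+\zeta)}{P(x)}\,e^{-\zeta\cdot\nabla\log P(x)}-1\bigr|\le e^{4\|\zeta\|^2}-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\|x\|\le\sqrt n/2$, factor
\[ P(x+t\zeta)=P(x)\prod_{i=1}^n(1+\tau_it). \]
Then $|\tau_i|\le2\|\zeta\|/\sqrt n$ and $\sum_i\tau_i=\zeta\cdot\nabla\log P(x)$. This gives (a), with the derivative bound valid for $\|x\|\le\sqrt n/2$. Cauchy's estimate then gives (b). Comparing Taylor coefficients, and then derivatives in $|\tau|$, shows that
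\[ |(1+\tau)e^{-\tau}-1|\le1+(|\tau|-1)e^{|\tau|}\le e^{|\tau|^2}-1. \]
Now (c) follows from the general inequality
\begin{equation}\label{eq:prod}
 \Bigl|\prod_iy_i-1\Bigr|\le\prod_i(1+|y_i-1|)-1. \qedhere
\end{equation}
\end{proof}

The integrand in \eqref{eq:hall} may oscillate rapidly. We remove the oscillation by moving the contour through an approximate saddle point. Let $K=\lceil\log_2n\rceil$.

\begin{Definition}
A \textit{shift} is a pair $\sigma=(\alpha,\beta)$ of real vectors with $|\alpha_k|,|\beta_k|\le2\sqrt n\,B^{-k}$ for $k\le K$ and $\alpha_k=\beta_k=0$ for $k>K$. Put
\[ I(F,\sigma;\zeta)=A_F(\beta+\bar\zeta)\,S(\alpha+\zeta)\,e^{-\alpha\cdot\beta-\alpha\cdot\bar\zeta-\beta\cdot\zeta}. \]
\end{Definition}

For any polynomial $P$ in two variables,
\begin{equation}\label{eq:shift}
 \bE\,P(\beta_k+\bar\zeta_k,\alpha_k+\zeta_k)\,e^{-\alpha_k\beta_k-\alpha_k\bar\zeta_k-\beta_k\zeta_k}=\bE\,P(\bar\zeta_k,\zeta_k).
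\end{equation}
To see this, replace $P(x,y)$ by the generating function $e^{sx+ty}$, for which both sides equal $e^{st}$. Thus the Gaussian mean of $I$ over $\zeta_k$ does not depend on $(\alpha_k,\beta_k)$. In particular $\bE\,I(F,\sigma;\zeta)=\langle F,s_\nu\rangle$ for every shift.

For admissible $T$, let $\Psi_T(\alpha,\beta)$ be the pair $(\nabla\log A_T(\beta),\nabla\log S(\alpha))$ with the coordinates $k>K$ set to zero. By Lemma~\ref{lem:local}(a,b), $\Psi_T$ maps shifts to shifts. It is a contraction with constant $8B^{-4}$ in the norm $\max(\|\alpha\|,\|\beta\|)$. Let $\sigma_T$ be its fixed point. Iterating $\Psi_T$ shows that $\sigma_T$ is efficient. We say that a shift is \textit{near} $T$ if, for every $k$, its two $k$th coordinates are within $B^{-k}$ of those of $\sigma_T$.

\begin{Lemma}\label{lem:near}
If $T'$ is a child of a narrow node $T$, then $\sigma_T$ is near $T'$.
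\end{Lemma}

\begin{proof}
By \eqref{eq:ratio} and Cauchy's estimate, $|\partial_k\log(A_{T'}/A_T)|\le32B^{-k}/\sqrt n$ on $\|x\|\le\sqrt n/2$. The contraction property gives $\|\sigma_{T'}-\sigma_T\|\le1/\sqrt n$. By the fixed point equations and Lemma~\ref{lem:local}(b), the $k$th coordinates differ by at most $40B^{-k}/\sqrt n\le B^{-k}$.
\end{proof}

We measure the variation of the integrand with the weight
\[ \Omega(\zeta)=\exp\sum_k20^{-k}(1+|\zeta_k|^2). \]
For $0\le\eta\le1/2$ we have $\bE\,e^{\eta(1+|\zeta_k|^2)}=e^\eta/(1-\eta)\le e^{3\eta}$. Since $\sum_{k\ge2}20^{-k}=1/380$, it follows that
\begin{equation}\label{eq:Omega}
 \bE\,\Omega\le1.01,\qquad \bE\,\Omega^{10}\le1.09.
\end{equation}

\begin{Theorem}\label{thm:flat}
Let $T$ be admissible, let $\sigma$ be near $T$, and write $I(\zeta)=I(F_T,\sigma;\zeta)$. Then
\[ |I(\zeta)/I(0)-1|\le\Omega(\zeta)-1\quad\text{for all }\zeta, \]
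and
\[ 0.99\,M(T)\le I(0)\le1.02\,M(T),\qquad M(T)\ge100^n. \]
\end{Theorem}

\begin{proof}
Both $|\partial_k\log A_T(\beta)-\alpha_k|$ and $|\partial_k\log S(\alpha)-\beta_k|$ are at most $(2/B)^k$. For $k\le K$ this follows from nearness and Lemma~\ref{lem:local}(b). For $k>K$ it follows from Lemma~\ref{lem:local}(a). By Lemma~\ref{lem:local}(c) and \eqref{eq:prod},
\[ |I(\zeta)/I(0)-1|\le\exp\Bigl(8\|\zeta\|^2+2\sum_k(2/B)^k|\zeta_k|\Bigr)-1\le\Omega(\zeta)-1, \]
where we used $8B^{-2k}+(2/B)^k\le20^{-k}$. The real polynomials $A_T$ and $S$ are positive at $0$ and have no zeros in the polydisc, so $I(0)>0$. Taking means and using \eqref{eq:Omega} gives $|M(T)/I(0)-1|\le0.01$.

By \eqref{eq:hook} we have $f^\nu\ge(n/(2e\spn(\nu)))^n$. By \eqref{eq:hook} and $2a\le2^a$,
\[ F_T(1,0,\dots)\ge\prod_{a,r}(2a\,\theta(T)^a)^{-|\lambda^{(a,r)}|}\ge(2\theta(T))^{-n}. \]
Also $|\alpha\cdot\beta|\le n$ and $\spn(\nu)\theta(T)\le2cn$. Lemma~\ref{lem:local}(a) now gives
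\[ I(0)\ge(4e)^{-n}f^\nu F_T(1,0,\dots)\ge(32e^2c)^{-n}, \]
which proves the last claim for small $c$.
\end{proof}

\section{From Integrals to a Tableau Statistic}\label{sec:mash}

This section proves the following result, whose case $\mu=(a^b)$ is Theorem~\ref{thm:main}.

\begin{Theorem}\label{thm:general}
There is a polynomial-time algorithm which sends a partition $\mu\vdash n$ and a standard tableau $Q$ of size $n$ to a $\mu$-tableau $\Mash_\mu(Q)$, with the following property. If $\nu\vdash n$ and $T$ is a $\mu$-tableau with $\spn(\nu)\theta(T)\le cn$, then $T$ has exactly $\langle F_T,s_\nu\rangle$ preimages in $\SYT(\nu)$.
\end{Theorem}

Theorem~\ref{thm:flat} leads to a formula for $M(T)$ as a sum of exponentially many positive real numbers. Rounding them separately would change the total. We therefore connect this formula to a signed formula with integer terms, by moves that redistribute mass within groups of polynomial size, and we round the amounts moved.

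\subsection{Charts and Rounding}
Order the children of each node by the position of the new cell, and order the leaves lexicographically. A \textit{cut} is the sum of the functions $F_T$ over an initial segment of the leaves. A nonzero cut is named by the last leaf of the segment. By \eqref{eq:pieri}, it is the sum of the $F_T$ over polynomially many nodes, namely that leaf and the earlier siblings of the nodes on its path from the root. For a node $T$, let $F_{<T}$ and $F_{\le T}$ be the cuts just before and just after the leaves below $T$. Thus $F_T=F_{\le T}-F_{<T}$.

Let $\cV$ be a product of at most $2n$ ordered sets, each of polynomial size. A \textit{line in direction $i$} is a subset of $\cV$ obtained by fixing all coordinates but the $i$th.

\begin{Definition}
A \textit{chart} is an array of real numbers $X(v,F)$ indexed by $v\in\cV$ and cuts $F$. It is \textit{integral} if its entries are integers. For a node $T$, put
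\[ X(v,T)=X(v,F_{\le T})-X(v,F_{<T}). \]
A \textit{path} is a sequence of charts $X_0,X_1,\dots$ with a direction specified at each step $j$, such that at every cut the sums of $X_{j-1}$ and $X_j$ along any line in that direction differ by at most $1$.
\end{Definition}

For any chart and any non-leaf $T$, telescoping gives
\begin{equation}\label{eq:add}
 X(v,T)=\sum_{T'\text{ a child of }T}X(v,T').
\end{equation}

\begin{Lemma}\label{lem:round}
Let $X_0,X_1,\dots$ be an efficient path of polynomial length with $X_0$ integral. There are integral charts $g_0=X_0,g_1,\dots$, with entries computable in polynomial time, such that $|g_j-X_j|\le2j$ entrywise and $g_{j-1},g_j$ have equal sums along every line in the direction of step $j$. The chart $g_j$ depends only on the first $j$ steps of the path.
\end{Lemma}

\begin{proof}
Fix a cut $F$ and a line $v_1,\dots,v_s$ for step $j$. Put $\phi_0=\phi_s=0$. For $0<i<s$, use a fixed deterministic procedure to find an integer $\phi_i$ within $1$ of $\sum_{i'\le i}(X_j-X_{j-1})(v_{i'},F)$. The same approximation holds for $i=0$ and $i=s$. Define
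\[ g_j(v_i,F)=g_{j-1}(v_i,F)+\phi_i-\phi_{i-1}. \]
Line sums are preserved, and the error grows by at most $2$. An entry of $g_j$ is an entry of $X_0$ plus $j$ corrections, each computed from the given charts on a single line.
\end{proof}

\subsection{Discretization}
Let $D_k=n^3$ for $k\le K$ and $D_k=\lfloor n/k\rfloor+1$ for $k>K$. Put $\gamma_k=\gamma^{D_k}$, and let $Z_k$ be its set of atoms. All atoms have modulus at most $2n^{3/2}$. The polynomials $A_F$ and $S_G$ have degree at most $n/k$ in $x_k$. Hence, by \eqref{eq:moments}, formula \eqref{eq:hall} remains exact when $\zeta_k$ has law $\gamma_k$. After a shift there is a negligible error.

\begin{Lemma}\label{lem:quad}
Let $F$ be a cut and $\sigma$ a shift. Fix $k$, and fix $\zeta_j$ with $|\zeta_j|\le2n^{3/2}$ for $j\ne k$. The means of $I(F,\sigma;\zeta)$ over $\zeta_k$ under $\gamma_k$ and under the Gaussian law differ by at most $e^{-n^3}$.
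\end{Lemma}

\begin{proof}
For $k>K$ the means are equal, since $\alpha_k=\beta_k=0$. For $k\le K$, expand $I=\sum_{i,j}c_{ij}\zeta_k^i\bar\zeta_k^j$. A cut is the characteristic of a submodule of the regular representation, so the coefficients of $A_F$, like those of $S$, have modulus at most $e^{O(n\log n)}$. Regard $\zeta_k$ and $\bar\zeta_k$ as independent variables of modulus at most $R$, where $R\ge2n^{3/2}$. Then $|I|\le e^{O(R\sqrt n)}$.

For $s=i+j\ge n^3$, Cauchy's estimate with $R=s/\sqrt n$ gives $|c_{ij}|\le(C\sqrt n/s)^s$ with $C$ absolute. By \eqref{eq:moments}, the terms with $s<n^3$ have equal means, and both laws have $s$th absolute moment at most $\sqrt{s!}\le s^{s/2}$. The difference is thus at most $2\sum_{s\ge n^3}(s+1)(C/n)^s\le e^{-n^3}$.
\end{proof}

We next need a formula with integer terms. Let $d\le\sqrt n$ be the side of the Durfee square of $\nu$. Let $\mathcal U$ be the disjoint union of the $(n+2)$th roots of unity, given sign $+1$, and the $(n+1)$th roots of unity, given sign $-1$. Then
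\begin{equation}\label{eq:roots}
 \sum_{u\in\mathcal U}\sgn(u)\,u^j=\delta_{j0}\qquad(|j|\le n),
\end{equation}
which extracts coefficients without division. From now on,
\[ \cV=(\mathcal U^2)^d\times Z_2\times\dots\times Z_n, \]
with points $v=(y,\zeta)$, where $y=(y_1,\dots,y_d)$ and $y_i\in\mathcal U^2$. For large $n$,
\begin{equation}\label{eq:V}
 \#\cV\le(2n+3)^{2\sqrt n}\,n^{6K}\prod_{k\le n}(2n/k)^2\le40^n.
\end{equation}
Let $\gamma$ be the product measure on $\cV$ whose factors are the $\gamma_k$ and, in each coordinate $y_i$, the point mass at the first element.

\begin{Lemma}\label{lem:start}
There is an efficient path of length $O(n)$ which starts at an integral chart $X_0$ with $\sum_vX_0(v,F)=\langle F,s_\nu\rangle$ and ends at the chart $\gamma(v)\re I(F,0;\zeta)$.
\end{Lemma}

\begin{proof}
By Giambelli's formula, $s_\nu=\det(H_{ij})_{i,j\le d}$, where the $H_{ij}$ are hook Schur functions of degree at most $n$. Write $H_{ij}=\sum_{s,t}c_{ij}^{st}h_se_t$ with $c_{ij}^{st}\in\{0,\pm1\}$. Let $\mathcal R=\bZ[\xi]$, where $\xi$ is a primitive $(n+1)(n+2)$th root of unity. Let $\tau\colon\mathcal R\to\bZ$ extract the coefficient of $1$ in the power basis. For $(u,u')\in\mathcal U^2$, put
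\begin{align*}
 \Phi(u,u')&=\sum_{s,t\ge0}u^su'^{\,t}h_se_t=\exp\sum_{k\ge1}\bigl(u^k-(-u')^k\bigr)\frac{p_k}k,\\
 C_{ij}(u,u')&=\sgn(u)\sgn(u')\sum_{s,t}c_{ij}^{st}u^{-s}u'^{\,-t}\in\mathcal R.
\end{align*}
By \eqref{eq:roots}, $H_{ij}=\sum_{\mathcal U^2}C_{ij}\Phi$ modulo terms of degree greater than $n$.

For $0\le l\le d$, define $G_{y_1,\dots,y_l}$ as follows. Replace $H_{ij}$ by $C_{ij}(y_i)\Phi(y_i)$ in the rows $i\le l$, take the degree $n$ part of the determinant, and apply $\tau$ to its Schur coefficients. The result has integer Schur coefficients. For $l=0$ it is $s_\nu$, and linearity in row $l$ gives
\begin{equation}\label{eq:Gsum}
 \sum_{y_l}G_{y_1,\dots,y_l}=G_{y_1,\dots,y_{l-1}}.
\end{equation}
Consider the chart
\[ J((y,\zeta),F)=\prod_k\gamma_k(\zeta_k)\cdot\re\bigl(A_F(\bar\zeta)S_{G_y}(\zeta)\bigr). \]
To \textit{collapse} a coordinate is to move the sum along each line in that direction to the first point of the line. Let $X_0$ be $J$ with all the $\zeta_k$ collapsed. Its nonzero entries are the integers $\langle F,G_y\rangle$, whose sum is $\langle F,s_\nu\rangle$. Restore $\zeta_2,\dots,\zeta_n$ one at a time to reach $J$, and then collapse $y_d,\dots,y_1$ one at a time. By \eqref{eq:Gsum}, this is a path with the required endpoint.

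It remains to check efficiency. In the second half of the path we only evaluate $A_F$ and $G_{y_1,\dots,y_l}$ at given points. The latter is obtained from a determinant over $(\bC\otimes\mathcal R)[t]/(t^{n+1})$, with $t$ marking degree. For the first half, write $y_i=(u_i,u_i')$ and note that
\[ G_y=\tau\Bigl(\det(C_{ij}(y_i))\cdot[t^n]\exp\sum_kt^kq_k\frac{p_k}k\Bigr),\qquad q_k=\sum_{i=1}^d\bigl(u_i^k-(-u_i')^k\bigr). \]
For a polynomial $P$ we have $\bE\,P(\bar\zeta_k)e^{x\zeta_k}=P(x)$. So summing over a collapsed coordinate $\zeta_k$ amounts to deleting $p_k$ from the exponential and substituting $t^kq_k\epsilon_k/k$ for $\bar\zeta_k$ in $A_F$, before applying $[t^n]$ and $\tau$. These evaluations are efficient by Section~\ref{ssec:comp}.
\end{proof}

\subsection{Positive Charts}
The integrand can have negative real part when $\zeta$ is large. We compensate by moving some mass outward. Let $\gamma'$ be the probability measure on $\cV$ proportional to $\Omega^{10}\gamma$, and let $\gamma''$ be the uniform one. Both are product measures. Put $\pi=(\gamma'+\gamma'')/2$. By \eqref{eq:moments} and \eqref{eq:Omega},
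\begin{equation}\label{eq:pi}
 \pi(v)\ge\frac12\Bigl(\frac{\gamma(v)\Omega(\zeta)^{10}}{1.09}+\frac1{\#\cV}\Bigr).
\end{equation}
Let $\pi^j$ be the average of the two measures obtained from $\gamma$ by replacing its first $j$ factors with those of $\gamma'$ and of $\gamma''$. The sequence $\pi^0,\pi^1,\dots$ runs from $\gamma$ to $\pi$, and $\pi^{j-1},\pi^j$ have equal sums along lines in direction $j$. For a shift $\sigma$ and a probability measure $\rho$ on $\cV$, define charts
\[ \mathsf I_\sigma(v,F)=\gamma(v)\re I(F,\sigma;\zeta),\qquad
   \mathsf C_{\sigma,\rho}(v,F)=\tfrac14\,I(F,\sigma;0)\bigl(\rho(v)-\gamma(v)\bigr). \]
Both are linear in $F$.

\begin{Lemma}\label{lem:positive}
Let $T$ be admissible, let $\sigma,\sigma',\sigma''$ be near $T$, and let $\rho$ be a probability measure on $\cV$. Then $X=\mathsf I_\sigma+\mathsf C_{\sigma',\pi}+\mathsf C_{\sigma'',\rho}$ satisfies $X(v,T)\ge2^n$ for all $v$.
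\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:flat} and \eqref{eq:pi},
\[ \frac{X(v,T)}{M(T)}\ge\gamma(v)\bigl(0.99-1.02(\Omega-1)-0.51\bigr)
   +\frac{0.99}8\Bigl(\frac{\gamma(v)\Omega^{10}}{1.09}+\frac1{\#\cV}\Bigr). \]
Since $\Omega^{10}\ge10(\Omega-1)$, the right side is at least $1/(9\,\#\cV)$. Now use $M(T)\ge100^n$ and \eqref{eq:V}.
\end{proof}

For each narrow node $T$, put $X_T=\mathsf I_{\sigma_T}+\mathsf C_{\sigma_T,\pi}$. We define a path from $X_0$ to $X_T$ recursively. By \eqref{eq:shift} and Lemma~\ref{lem:quad}, changing one pair $(\alpha_k,\beta_k)$ in a summand $\mathsf I_\sigma$ is a valid step. So is passing between $\pi^{j-1}$ and $\pi^j$ in a summand $\mathsf C$.

For the root, follow Lemma~\ref{lem:start} to $\mathsf I_0$, change the shift to $\sigma_\vn$ one pair at a time, and then introduce $\mathsf C_{\sigma_\vn,\pi^j}$ for $j=0,1,\dots$ in turn. For a narrow child $T'$ of $T$, extend the path from $X_T$ to $X_{T'}$ in three stages.
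\begin{enumerate}
\item Introduce a summand $\mathsf C_{\sigma_{T'},\pi^j}$, letting $\pi^j$ run from $\gamma$ to $\pi$.
\item Remove the summand $\mathsf C_{\sigma_T,\pi^j}$, letting $\pi^j$ run from $\pi$ back to $\gamma$.
\item Change $\mathsf I_{\sigma_T}$ to $\mathsf I_{\sigma_{T'}}$ one pair at a time.
\end{enumerate}
Each resulting path is efficient and has length $O(n^2)$. Lemmas~\ref{lem:near} and \ref{lem:positive} give the following, for every narrow $T$ and every $v$.
\begin{enumerate}
\item[(P1)] $X_T(v,T)\ge2^n$, and $X_T(v,T')\ge2^n$ for every child $T'$ of $T$.
\item[(P2)] If $T'$ is a narrow child of $T$, then $X(v,T')\ge2^n$ for every chart $X$ on the path from $X_T$ to $X_{T'}$.
\end{enumerate}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\nu$ be the shape of $Q$. If the root is not narrow, return any leaf. Otherwise, round the paths above by Lemma~\ref{lem:round}, and let $g_T$ be the rounded version of $X_T$. Every rounded chart $g$ satisfies
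\begin{equation}\label{eq:total}
 \sum_vg(v,T)=M(T)\qquad\text{for all nodes }T.
\end{equation}

We first adjust the charts so that the partial sums of $g_\vn(v,\vn)$, in the lexicographic order on $\cV$, can be computed. Since $A_\vn=f^\nu$ is constant, $\sigma_\vn$ has the form $(0,\beta)$, and
\[ X_\vn(v,\vn)=f^\nu\gamma(v)\re\bigl(S(\zeta)e^{-\beta\cdot\zeta}\bigr)+\tfrac14f^\nu\bigl(\pi(v)-\gamma(v)\bigr). \]
An initial segment of $\cV$ is a disjoint union of polynomially many boxes, in each of which some coordinates are fixed and the others are free. The masses of a box under $\pi$ and $\gamma$ are efficient. The function $f^\nu S(\zeta)e^{-\beta\cdot\zeta}$ is holomorphic, so by Lemma~\ref{lem:quad} averaging it over a free coordinate $\zeta_k$ amounts to setting $\zeta_k=0$, up to an error $e^{-n^3}$. We can therefore compute in polynomial time an integer $N(v)$ within $1$ of $\sum_{v'\le v}X_\vn(v',\vn)$, taking $N(v)=f^\nu$ at the last point.

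Let $v^-$ be the predecessor of $v$, with $N(v^-)=0$ at the first point. The integers
\[ \Delta(v)=N(v)-N(v^-)-g_\vn(v,\vn) \]
are $O(n)$, and they sum to zero by \eqref{eq:total}. Add $\Delta(v)$ to the entry $(v,F)$ of $g_\vn$ and of every later rounded chart, for every nonzero cut $F$. This preserves \eqref{eq:total} and the equality of line sums between consecutive charts from $g_\vn$ on. It also makes $g_\vn(v,\vn)=N(v)-N(v^-)$. The adjusted charts are within $O(n^2)$ of the real ones, so all entries corresponding to those in (P1) and (P2) are positive integers.

Call $(v,i)$ a \textit{token} for $(g,T)$ if $1\le i\le g(v,T)$. The algorithm carries a token down the tree.

\textit{Start.} Compute the rank $j\in\{1,\dots,f^\nu\}$ of $Q$ in the last letter order on $\SYT(\nu)$, using the hook length formula. By binary search, find $v$ with $N(v^-)<j\le N(v)$, and take the token $(v,j-N(v^-))$. This is a bijection from $\SYT(\nu)$ to the tokens for $(g_\vn,\vn)$.

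\textit{Descend.} Suppose we hold a token $(v,i)$ for $(g_T,T)$, with $T$ narrow. If $T$ is a leaf, return it. Otherwise, use \eqref{eq:add} and (P1) to split $\{1,\dots,g_T(v,T)\}$ into consecutive intervals of lengths $g_T(v,T')$, one for each child $T'$. The interval containing $i$ selects a child $T'$, and the position of $i$ in it gives a token for $(g_T,T')$. If $T'$ is not narrow, return any leaf below it.

\textit{Change charts.} If $T'$ is narrow, follow the rounded path from $g_T$ to $g_{T'}$. Consider a step from $g$ to $g'$, and the line through the current point $v$ in the direction of that step. By (P2) and the equality of line sums, this line carries equally many tokens for $(g,T')$ and for $(g',T')$. Match them in lexicographic order, and replace the current token by its partner. At the end of the path we hold a token for $(g_{T'},T')$, and we descend again.

There are $O(n^2)$ operations, each involving polynomially many entries of rounded charts. So the algorithm runs in polynomial time. Each operation on tokens is a bijection. By induction, the tableaux in $\SYT(\nu)$ that reach a narrow node $T$ are in bijection with the tokens for $(g_T,T)$, and by \eqref{eq:total} there are $M(T)$ of them. A leaf below a node that is not narrow is itself not narrow. Hence a narrow leaf $T$ is returned exactly $M(T)$ times.
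\end{proof}

\section{Higher Lie Modules and the Range of the Rule}\label{sec:thrall}

We now deduce the remaining statements of the introduction.

\begin{proof}[Proof of Corollary~\ref{cor:mash}]
Every component of $\ul\in\PP_a^b$ has span at most $b$. So if $\spn(\nu)\le c\,ab^{1-1/a}$, then \eqref{eq:range} holds for all $\ul$. Sum Theorem~\ref{thm:main} over the $\dim S^\ul$ standard multitableaux of shape $\ul$.
\end{proof}

\begin{Remark}
On words, put $\mash_a^b(w)=\mash_a^b(Q(w))$. Restrict to the words with no weakly increasing or strictly decreasing subsequence longer than $c\,ab^{1-1/a}$. By RSK, their generating function for content and $\mash_a^b$ is exactly the part of the Schur expansion of \eqref{eq:frob} indexed by the shapes in Corollary~\ref{cor:mash}. The proportion of permutations of $n$ with a monotone subsequence of length $l$ is at most $2\binom nl/l!$. For $a\ge3$, the excluded permutations therefore form a proportion at most $\exp(-c'n^{2/3}\log n)$ for large $n$, where $c'>0$ is absolute.
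\end{Remark}

\begin{proof}[Proof of Corollary~\ref{cor:thrall}]
By \cite{Kly}, $\Ch\cL_\mu=\prod_ah_{b_a}[L_{a,1}]$. This is $F_{T_\mu}$, where $T_\mu$ is the unique $\mu$-tableau with $\lambda^{(a,1)}=(b_a)$ for all $a$. We have $\theta(T_\mu)=\max_ab_a^{1/a}$. By Theorem~\ref{thm:general}, the required subset is $\{Q\in\SYT(\nu):\Mash_\mu(Q)=T_\mu\}$.
\end{proof}

\begin{Remark}
Parts equal to $1$ and $2$ can be treated separately. The product $h_{b_1}\cdot h_{b_2}[e_2]$ is the sum of the $s_\kappa$ over all $\kappa\vdash b_1+2b_2$ with exactly $b_1$ odd columns. Also, every partition contained in $\nu$ has span at most $\spn(\nu)$. Combining Corollary~\ref{cor:thrall} with the Littlewood--Richardson rule thus gives a $\SP$ formula for the multiplicity of $V^\nu$ in $\cL_\mu$ whenever
\[ \spn(\nu)\max_{a\ge3}b_a^{1/a}\le c\,(n-b_1-2b_2). \]
\end{Remark}

For Theorem~\ref{thm:sharp}, we move an arbitrary multiplicity into the range $c=1$ by taking complements in large rectangles, as in \cite{BOR}.

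\begin{Lemma}\label{lem:complement}
Fix $a\ge2$ and $r$. Given $\lambda\vdash b\ge1$ and $\nu\vdash ab$, one can construct in polynomial time partitions $\lambda^*\vdash b^*$ and $\nu^*\vdash ab^*$ such that
\[ \langle s_\lambda[L_{a,r}],s_\nu\rangle=\langle s_{\lambda^*}[L_{a,r}],s_{\nu^*}\rangle,\qquad
   \spn(\nu^*)\spn(\lambda^*)^{1/a}\le ab^*. \]
If $\lambda$ is a single column, so is $\lambda^*$.
\end{Lemma}

\begin{proof}
Let $N=Cab$, where $C$ is a large integer depending only on $a$. Let $V=\bC^N$, and let $W$ be the $\mathrm{GL}(V)$-module with character $L_{a,r}$. By \eqref{eq:L}, $D=\dim W=N^a/a+O(N^{a/2})$. Comparing degrees gives $\det W=(\det V)^{aD/N}$.

Put $k=\lambda_1$. Let $\lambda^*$ be the complement of $\lambda$ in the rectangle with $D$ rows of length $k$. Let $\nu^*$ be the complement of $\nu$ in the rectangle with $N$ rows of length $kaD/N$. Both diagrams fit in their rectangles when $C$ is large. Writing $\mathbb S_\lambda$ for the Schur functor, we have
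\[ \mathbb S_{\lambda^*}W\cong(\mathbb S_\lambda W)^\vee\otimes(\det V)^{kaD/N},\qquad
   V^{\nu^*}\cong(V^\nu)^\vee\otimes(\det V)^{kaD/N}. \]
This proves the equality of multiplicities.

Finally, $b^*=kD-b$, $\spn(\lambda^*)\le D$, and $\spn(\nu^*)\le\max(N,kaD/N)$. As $C\to\infty$ we have, uniformly in $\lambda$, both $b=o(D)$ and $N\le(1+o(1))\,kaD/N$. Therefore
\[ \frac{\spn(\nu^*)\spn(\lambda^*)^{1/a}}{ab^*}\le(1+o(1))\frac{D^{1/a}}N=(1+o(1))\,a^{-1/a}, \]
which is less than $1$ for large $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Under the first hypothesis, Lemma~\ref{lem:complement} places all coefficients $\langle s_\lambda[L_{a,r}],s_\nu\rangle$ in $\SP$. The product formula in Theorem~\ref{thm:AS} and the Littlewood--Richardson rule then do the same for all branching multiplicities.

Now let $a$ be odd. By \eqref{eq:L}, $L_{a,1}$ involves only odd power sums, so it is fixed by the involution $\omega$. Since its degree is odd, $\omega(h_b[L_{a,1}])=e_b[L_{a,1}]$. Thus
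\[ \langle\Ch\cL_{(a^b)},s_\nu\rangle=\langle e_b[L_{a,1}],s_{\nu'}\rangle. \]
Apply Lemma~\ref{lem:complement} to $(1^b)$ and $\nu'$, and then apply $\omega$ again. Conjugation preserves spans. We obtain an equal multiplicity in $\cL_{(a^{b^*})}$ which satisfies \eqref{eq:range} with $c=1$.
\end{proof}

\begin{Remark}
For even $a$, the involution $\omega$ does not exchange symmetric and exterior powers, and the last argument does not apply to $\cL_{(a^b)}$. We leave open whether Corollary~\ref{cor:thrall} can be extended to all $\nu$ in that case by methods like those above.
\end{Remark}

\end{document}
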